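\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\title{Eisenstein recurrences and Kummer congruences\\for Witten zeta values}
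\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We lift the trivial zeros of Witten zeta functions to identities between Eisenstein series, for every irreducible root system. If the system has rank $r$ and $N$ positive roots, the zero at $s=-k$ gives an identity of weight $kN+r$. When $k$ and $r$ are even, it is a recurrence whose leading coefficient is a positive sum of chamber periods. The cases $B_2$ and $G_2$ prove a conjecture of Au.

We also prove Au's conjectured $3$-adic Kummer congruence for the values of type $B_2$ at negative odd integers, together with a $5$-adic counterpart in type $G_2$. Both results come from cancellation between chambers. In the first, adjacent chambers cancel the poles of a theta quotient. In the second, finite sums over walls vanish at the poles of the $p$-adic zeta function.
\end{abstract}

\section{Introduction}
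A trivial zero of a Witten zeta function is an identity between Bernoulli numbers. We show that the identity survives when the Bernoulli numbers are replaced by Eisenstein series. In types $B_2$ and $G_2$ the negative odd integers are not zeros, and we show that the values there satisfy Kummer congruences.

Let $\Phi$ be an irreducible reduced crystallographic root system of rank $r$, with Weyl group $W$ and weight lattice $\Lambda$ in a real vector space $V$. We view the coroots as linear forms on $V$. Write $\Psi$ for the set of coroots, $\Psi^+$ for the positive ones, $N=|\Psi^+|$, and $C_0$ for the open dominant chamber. Put
\begin{equation}\label{eq:xi}
 P=\prod_{\beta\in\Psi^+}\beta,\qquad
 \xi_\Phi(s)=\sum_{\lambda\in\Lambda\cap C_0}P(\lambda)^{-s}.
\end{equation}
By Weyl's dimension formula, the Witten zeta function is $K^s\xi_\Phi(s)$ for a positive integer $K$. For even $j\geq2$ and $q=e^{2\pi i\tau}$, let
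\[
 G_j(\tau)=\zeta(1-j)+2\sum_{n\geq1}\sigma_{j-1}(n)q^n,
\]
and let $G_j=0$ for odd $j$.

Fix an integer $k\geq1$ and put $\kappa=kN+r$. Shintani's method gives
\[
 \xi_\Phi(-k)=\cR_{\Phi,k}\bigl(\zeta(-1),\zeta(-3),\ldots\bigr),
\]
where $\cR_{\Phi,k}\in\Q[X_2,X_4,\ldots]$ is the explicit polynomial \eqref{eq:R}. It has degree at most $r$ and involves only the $X_j$ with $j>k$. It is homogeneous of weight $\kappa$ when $X_j$ has weight $j$.

\begin{theorem}[All root systems]\label{thm:all}
Suppose that $k$ is even, or that $k$ is odd and $-1\notin W$. Then
\begin{equation}\label{eq:lift}
 \cR_{\Phi,k}(G_2,G_4,\ldots)=0.
\end{equation}
The polynomial $\cR_{\Phi,k}$ is nonzero exactly when $\kappa$ is even. If $k$ and $r$ are even, the coefficient of $X_\kappa$ in it is $-\cP_{\Phi,k}$, where $\cP_{\Phi,k}>0$ is the period sum \eqref{eq:period}. In that case \eqref{eq:lift} expresses $G_\kappa$ through Eisenstein series of weights between $k+2$ and $\kappa-k-2$.
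\end{theorem}

In rank two we use the following data, and $[x^j]h$ denotes the coefficient of $x^j$ in $h$.
\begin{equation}\label{eq:data}
\begin{array}{c|c|c|c|c}
 \Phi&N&f(x)&b&p\\\hline
 B_2&4&(1+x)(1+2x)&2&3\\
 G_2&6&(1+x)(1+2x)(1+3x)(2+3x)&3&5
\end{array}
\end{equation}

\begin{theorem}[Types $B_2$ and $G_2$]\label{thm:rank-two}
For both rows of \eqref{eq:data} and every even $k\geq2$,
\begin{equation}\label{eq:Au-Eis}
 \frac{1+b^{-\kappa/2}}{N-1}\Bigl([x^{(N-1)k+1}]f^k\log f\Bigr)G_\kappa
 =\sum_{j=0}^{(N-2)k}\bigl([x^j]f^k\bigr)\,G_{k+j+1}\,G_{(N-1)k-j+1}.
\end{equation}
\end{theorem}

For example, type $B_2$ with $k=4$ gives
\begin{equation}\label{eq:example}
 \tfrac{171}{20020}\,G_{18}=108\,G_6G_{12}+540\,G_8G_{10}.
\end{equation}

\begin{theorem}[Kummer congruences]\label{thm:Kummer}
Let $(\Phi,p)$ be $(B_2,3)$ or $(G_2,5)$. Fix an odd residue class $k_0$ modulo $p-1$. Put $\varepsilon=1$ if $k_0\equiv-1\pmod{p-1}$, and $\varepsilon=0$ otherwise. There is a power series $H$ over $\Q_p$, convergent on $\Z_p$, such that
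\begin{equation}\label{eq:interpolation}
 p^{-k}\xi_\Phi(-k)-H(k)\in p^{k-\varepsilon}\Z_p
\end{equation}
for all positive $k$ in this class. For these $k$ one has $p^{\varepsilon-k}\xi_\Phi(-k)\in1+p\Z_p$. If moreover $M\geq1$, $k'\equiv k\pmod{(p-1)p^{M-1}}$, and $k,k'\geq M+\varepsilon$, then
\begin{equation}\label{eq:Kummer}
 p^{-k}\xi_\Phi(-k)-p^{-k'}\xi_\Phi(-k')\in p^M\Z_p.
\end{equation}
\end{theorem}

Take $p=3$, $k=2n-1$, and $M=m-1$. The theorem says that $U(n)=3^{2-2n}\xi_{B_2}(1-2n)$ is a $3$-adic unit and that
\[
 U(n+3^{m-2})\equiv U(n)\pmod{3^m},\qquad m\geq2,\quad n>\lfloor m/2\rfloor.
\]
This is \cite[Conjecture~1.2]{AuRank}.

\paragraph{Main steps of the proof.}
Two steps resemble ideas that Matuzas \cite{Shifted} used to decide which candidate poles of $\xi_\Phi$ occur. The first is to write a sum over chambers as one reference term times a finite connection factor. Here the reference term is the left side of \eqref{eq:lift}. Proposition~\ref{prop:theta} shows that certain chamber sums are zero, and Lemma~\ref{lem:factor} finds one whose connection factor is not. A further chamber relation, suggested by those of \cite{Shifted}, turns the coefficient of $X_\kappa$ into convergent periods.

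The second idea is that a finite chamber coefficient can vanish at a pole of the factor it multiplies, so the two must be evaluated together. Here this happens $p$-adically. Proposition~\ref{prop:decomposition} expands $\xi_\Phi(-k)$ in the normal Taylor degree along the walls. Lemma~\ref{lem:zero-pole} shows that, in each degree, the sum over the walls removes the poles in $\Z_p$ of the two zeta factors.

\paragraph{Organization.}
The value formula is derived in Section~\ref{sec:local}. Theorem~\ref{thm:all} is proved in Sections~\ref{sec:theta} and~\ref{sec:periods}, and Theorem~\ref{thm:rank-two} in Section~\ref{sec:rank-two}. Sections~\ref{sec:walls} and~\ref{sec:padic} contain the proof of Theorem~\ref{thm:Kummer}.

\subsection{Relation to earlier work}
Romik \cite{Romik} proved that the Bernoulli identity equivalent to $\xi_{A_2}(-2n)=0$ lifts to Eisenstein series. Mertens and Rolen \cite{MR} gave a modular proof and further lacunary recurrences. General relations among products of two Eisenstein series were obtained from partial fractions in \cite{HST}.

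Au \cite{AuVanishing} proved that $\xi_\Phi(-k)=0$ in the cases listed in Theorem~\ref{thm:all}, with lower bounds for the order of vanishing. He reports a similar unpublished result of Onodera. This vanishing is the constant term of \eqref{eq:lift}, and Au's proof also uses the Poincar\'e polynomial of $W$. In \cite[\S1.3]{AuRank} he wrote out the constant terms of \eqref{eq:Au-Eis} and conjectured that they lift. Rutard and Shinohara \cite{RS}, who study multivariable trivial zeros in type $A$, still record these lifts as conjectural. Au's $3$-adic conjecture was based on computation. He mentions two further congruences of the same kind; our statement for $G_2$ is formulated independently of those.

Several tools below are known. The sector computation goes back to Shintani \cite{Shintani}. Au and Onodera \cite{AO} apply cone valuations to $\xi_\Phi$ at the origin. Proposition~\ref{prop:theta} is a version of the theta identities for fans used by Borisov and Libgober \cite{BL}; related constructions of modular forms appear in \cite{BG,BCG}. The covering by $p+1$ sublattices is the one behind the Hecke relations for Dedekind sums \cite{Knopp}. What is new here is the lift beyond $A_2$, the formula for its leading coefficient, and the congruences.

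\section{Local value formula and notation}\label{sec:local}
Let $\beta_1,\ldots,\beta_r$ be the simple coroots and $\omega_1,\ldots,\omega_r$ the fundamental weights. For $u\in V_\C^*$ put $u_i=\langle u,\omega_i\rangle$. Let $\cM$ be the space of germs at $u=0$ that are quotients of a holomorphic germ by a product of nonzero linear forms. Derivation in the direction of $\beta$ is written $\partial_\beta$, so $\partial_{\beta_i}=\partial/\partial u_i$.

\subsection{The coefficient functional}
For an ordering $\sigma=(\gamma_1,\ldots,\gamma_N)$ of $\Psi^+$, substitute
\begin{equation}\label{eq:chart}
 u=\sum_{\beta\in\Psi^+}t_\beta\beta,\qquad t_{\gamma_j}=\rho_1\cdots\rho_j.
\end{equation}
A nonzero linear form in $u$ becomes a monomial in $\rho$ times a polynomial with nonzero constant term. Each $h\in\cM$ therefore has a Laurent expansion in $\rho$, which we rewrite in Laurent monomials of $t$. Let $[t^{\mathbf k}]_\sigma h$ be the coefficient of $\prod_\beta t_\beta^k$, and define
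\begin{equation}\label{eq:functional}
 \cL_k(h)=\frac{(-1)^{kN}(k!)^N}{N!}\sum_\sigma[t^{\mathbf k}]_\sigma h.
\end{equation}

\begin{lemma}[Properties of the functional]\label{lem:functional}
Let $h\in\cM$.
\begin{enumerate}
\item[(a)] $\cL_k(h)$ depends only on the homogeneous component of $h$ of degree $kN$.
\item[(b)] $\cL_k(e^{-\langle u,\lambda\rangle})=P(\lambda)^k$ for $\lambda\in V$.
\item[(c)] If $\partial_\beta^kh=0$ for some coroot $\beta$, then $\cL_k(h)=0$.
\item[(d)] $\cL_k(h\circ w)=(-1)^{k\ell(w)}\cL_k(h)$ for $w\in W$ of length $\ell(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree in $u$ is the exponent of $\rho_1$, which gives (a). For (b), expand $\prod_\beta e^{-t_\beta\beta(\lambda)}$. For (c), take $\beta$ positive and apply $(\partial/\partial t_\beta)^k$ to the Laurent series term by term. The constant term of the result is $k!$ times the part of $h$ of degree $k$ in $t_\beta$, so that part vanishes. Finally, $w$ permutes the positive coroots up to sign, with $\ell(w)$ sign changes. The permutation reorders the sum in \eqref{eq:functional}, and each sign change contributes $(-1)^k$.
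\end{proof}

Put $X_j=0$ for odd $j$, and define
\begin{equation}\label{eq:R}
 E_X(z)=\frac1z+\sum_{m\geq1}X_{m+1}\frac{(-z)^m}{m!},\qquad
 \boxed{\displaystyle\cR_{\Phi,k}=\cL_k\Bigl(\prod_{i=1}^rE_X(u_i)\Bigr).}
\end{equation}
By (a), only finitely many terms contribute, and they have weight $\kappa$. By (c), a term containing $u_i^m$ with $0\leq m<k$ contributes nothing. Hence only the $X_j$ with $j>k$ occur.

\subsection{Values at negative integers}
\begin{proposition}[Value formula]\label{prop:value}
The function $\xi_\Phi$ is holomorphic at $-k$, and
\[
 \xi_\Phi(-k)=\cL_k\Bigl(\prod_{i=1}^r\frac1{e^{u_i}-1}\Bigr)
 =\cR_{\Phi,k}\bigl(\zeta(-1),\zeta(-3),\ldots\bigr).
\]
\end{proposition}
\begin{proof}
For $\operatorname{Re}s>1$, the gamma integral gives
\[
 \xi_\Phi(s)=\frac1{\Gamma(s)^N}\int_{(0,\infty)^N}
 \prod_\beta t_\beta^{s-1}\prod_{i=1}^r\frac1{e^{u_i}-1}\dd t.
\]
On the sector $t_{\gamma_1}>\cdots>t_{\gamma_N}$ use \eqref{eq:chart}. Positive coroots have nonnegative coordinates. Thus each $u_i$ is a monomial times a polynomial in $\rho_2,\ldots,\rho_N$ that is positive on $[0,1]^{N-1}$. The sector integral has the form
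\[
 \int_{(0,\infty)\times(0,1)^{N-1}}\ \prod_{j=1}^N\rho_j^{(N+1-j)s-e_j-1}\,g(\rho)\dd\rho,
\]
with integers $e_j\geq0$ and with $g$ smooth up to the boundary. Since $\sum_iu_i\geq\rho_1$, all derivatives of $g$ decay exponentially in $\rho_1$.

Taylor expansion in each $\rho_j$ continues this integral meromorphically. At $s=-k$ its pole has order at most $N$. The $j$th denominator has slope $N+1-j$, so the coefficient of $(s+k)^{-N}$ is $1/N!$ times the Taylor coefficient of $\prod_j\rho_j^{(N+1-j)k+e_j}$ in $g$. That Taylor coefficient is $[t^{\mathbf k}]_\sigma\prod_i(e^{u_i}-1)^{-1}$. Since $1/\Gamma(s)\sim(-1)^kk!(s+k)$, the first equality follows.

When $X_j=\zeta(1-j)$ for even $j$, one has $(e^z-1)^{-1}=E_X(z)-\frac12$. Lemma~\ref{lem:functional}(c) removes every term that contains a factor $-\frac12$.
\end{proof}

\subsection{Valuation conventions}\label{sec:valuations}
We use the valuation theorems of Lawrence and Pukhlikov--Khovanskii \cite[Chapters~8 and~13]{Barvinok}. For a polyhedron $K$ without lines in an affine subspace of $V$, and for a pointed cone $K'$ that is rational for a lattice $L$, put
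\[
 \cI(K)=\int_Ke^{-\langle u,\lambda\rangle}\dd\lambda,\qquad
 \cS_L(K')=\sum_{\lambda\in L\cap K'}e^{-\langle u,\lambda\rangle}.
\]
Both continue meromorphically in $u$ and define elements of $\cM$. They extend linearly to the spans of the indicator functions of all polyhedra, respectively all rational cones. The extensions vanish on polyhedra that contain a line, and $\cI$ also vanishes on polyhedra of smaller dimension. For bounded $K$, Lemma~\ref{lem:functional} gives $\cL_k\cI(K)=\int_KP^k$.

\section{Chamber sums of theta quotients}\label{sec:theta}
\subsection{Cancellation across a wall}
Fix $\tau$ in the upper half-plane, and let $\Omega=2\pi i(\Z+\tau\Z)$. The function
\[
 \vartheta(z)=(e^{z/2}-e^{-z/2})\prod_{n\geq1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}
\]
is odd and entire. Its zeros are the points of $\Omega$, they are simple, and $\vartheta'(0)=1$. Its logarithmic derivative is
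\[
 E(z)=\tfrac12\coth(z/2)-\sum_{m,n\geq1}q^{mn}(e^{mz}-e^{-mz}).
\]
Thus $E$ is the series $E_X$ at $X_j=G_j$. Kronecker's function $F(z,y)=\vartheta(z+y)/(\vartheta(z)\vartheta(y))$ satisfies
\begin{equation}\label{eq:Kronecker}
 F(z,y+2\pi i)=F(z,y),\qquad F(z,y+2\pi i\tau)=e^{-z}F(z,y).
\end{equation}
Near $y=0$ it has an expansion $\sum_{n\geq-1}F_n(z)y^n$ with meromorphic coefficients, where $F_{-1}=1$ and $F_0=E$.

For a chamber $C=wC_0$, put $\beta_i^C=w\beta_i$ and $\omega_i^C=w\omega_i$. Define
\[
 \Theta_C(u,v)=\prod_{i=1}^rF\bigl(\langle u,\omega_i^C\rangle,\beta_i^C(v)\bigr),
 \qquad u\in V_\C^*,\quad v\in V_\C.
\]
For $J\subseteq\{1,\ldots,r\}$, let $\mathcal C_J$ be the set of chambers on which $\beta_j>0$ for all $j\in J$.

\begin{proposition}[Theta chamber relation]\label{prop:theta}
If $J$ is a proper subset, then $\sum_{C\in\mathcal C_J}\Theta_C=0$.
\end{proposition}
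\begin{proof}
Every $\lambda\in\Lambda$ equals $\sum_i\beta_i^C(\lambda)\omega_i^C$, with integer coefficients. By \eqref{eq:Kronecker},
\begin{equation}\label{eq:multiplier}
 \Theta_C(u,v+2\pi i\lambda)=\Theta_C(u,v),\qquad
 \Theta_C(u,v+2\pi i\tau\lambda)=e^{-\langle u,\lambda\rangle}\Theta_C(u,v).
\end{equation}
The multipliers are the same for all chambers.

Let $C'$ be the reflection of $C$ in its wall $\beta=\beta_i^C$. Then $\beta_i^{C'}=-\beta$. For $j\ne i$, one has $\omega_j^{C'}=\omega_j^C$, and $\beta_j^{C'}$ agrees with $\beta_j^C$ on $\ker\beta$. Since $F_{-1}=1$, the simple poles of $\Theta_C$ and $\Theta_{C'}$ along $\beta(v)=0$ cancel. Translating by $\Omega\omega_i^C$ and using \eqref{eq:multiplier} gives the same cancellation along every component of $\beta(v)\in\Omega$.

Choose $l\notin J$. For generic $u$ and $v$, put
\[
 \varphi(z)=\sum_{C\in\mathcal C_J}\Theta_C(u,v+z\omega_l).
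\]
For each $z$, at most one pair $\pm\beta$ satisfies $\beta(v+z\omega_l)\in\Omega$, and then $\beta(\omega_l)\ne0$. In particular, $\beta\ne\pm\beta_j$ for $j\in J$. Crossing the wall $\beta$ therefore pairs the chambers of $\mathcal C_J$ that have this wall. Hence $\varphi$ is entire.

By periodicity, $\varphi(z)=\sum_na_ne^{nz}$. The second multiplier gives $(q^n-e^{-u_l})a_n=0$. Since $u_l\notin\Omega$, every $a_n$ is zero.
\end{proof}

\subsection{The connection factor}
Let $W(t)$ and $W_J(t)$ be the length generating polynomials of $W$ and of its parabolic subgroup $W_J$. The elements $w$ with $wC_0\in\mathcal C_J$ are the minimal representatives of the cosets $W_Jw$. By \cite[\S\S1.11, 3.15]{Humphreys},
\[
 \Sigma_J(t):=\sum_{wC_0\in\mathcal C_J}t^{\ell(w)}=\frac{W(t)}{W_J(t)},
 \qquad W(t)=\prod_{i=1}^r\frac{1-t^{d_i}}{1-t},
\]
where the $d_i$ are the degrees of $W$.

\begin{lemma}[A nonzero connection factor]\label{lem:factor}
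Under the hypothesis of Theorem~\ref{thm:all}, some proper subset $J$ satisfies $\Sigma_J((-1)^k)\ne0$.
\end{lemma}
\begin{proof}
For even $k$, take $J=\varnothing$. At $t=-1$, the order of vanishing of $W(t)$ is the number of even degrees, and likewise for $W_J(t)$. For odd $k$ we need these two numbers to agree. The table lists all types with $-1\notin W$, with a suitable $J$:
\[
\begin{array}{c|c|c}
 \Phi&\text{type of }J&\text{even degrees of each}\\\hline
 A_r,\ r\geq2&A_1^{\lceil r/2\rceil}&\lceil r/2\rceil\\
 D_r,\ r\geq5\text{ odd}&D_{r-1}&r-1\\
 E_6&D_4&4
\end{array}
\]
In each row $J$ is proper.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lift}]
In Proposition~\ref{prop:theta}, put $v=yv_0$ with $v_0\in C_0$, and take the coefficient of $y^0$. This gives an identity in $\cM$:
\[
 \sum_{C\in\mathcal C_J}\ \sum_{\substack{n_1,\ldots,n_r\geq-1\\n_1+\cdots+n_r=0}}\
 \prod_{i=1}^rF_{n_i}\bigl(\langle u,\omega_i^C\rangle\bigr)\beta_i^C(v_0)^{n_i}=0.
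\]
If the $n_i$ are not all zero, one of them equals $-1$. That term is constant in the direction of the corresponding $\beta_i^C$, so $\cL_k$ annihilates it. The remaining terms are $\prod_iE(\langle u,\omega_i^C\rangle)$. Lemma~\ref{lem:functional}(d) now gives
\[
 \Sigma_J((-1)^k)\,\cR_{\Phi,k}(G_2,G_4,\ldots)=0.
\]
Choose $J$ as in Lemma~\ref{lem:factor}.
\end{proof}

\section{The leading coefficient: chamber periods}\label{sec:periods}
For a coroot $\gamma$, let $V_\gamma=\{\lambda:\gamma(\lambda)=1\}$. We give it the measure for which $\Lambda\cap V_\gamma$ has covolume one. The coefficient of $X_\kappa$ is a sum of continued periods over unbounded regions in these slices. We replace those regions by bounded ones.

Assume $r\geq2$. For $\gamma\in\Psi^+$, define a set of hyperplanes of $\ker\gamma$ and an integer by
\[
 \cH_\gamma=\{\ker\gamma\cap\ker\alpha:\ \alpha,\ \gamma-\alpha\in\Psi^+\},\qquad
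 \mu_\gamma=\sum_{\substack{S\subseteq\cH_\gamma\\ \bigcap S=0}}(-1)^{|S|}.
\]
If $\bigcap\cH_\gamma\ne0$, then $\mu_\gamma=0$. Otherwise $\mu_\gamma$ is the M\"obius invariant of a central arrangement of rank $r-1$. By Rota's sign theorem it is then nonzero, with sign $(-1)^{r-1}$; see \cite[Lectures~2--3]{Stanley}.

\begin{proposition}[Reduction to bounded chambers]\label{prop:leading}
Let $k$ and $r$ be even. The coefficient of $X_\kappa$ in $\cR_{\Phi,k}$ is $-\cP_{\Phi,k}$, where
\begin{equation}\label{eq:period}
 \boxed{\displaystyle
 \cP_{\Phi,k}=\sum_{\gamma\in\Psi^+,\ \mu_\gamma\ne0}|\mu_\gamma|
 \int_{C_0\cap V_\gamma}P(\lambda)^k\dd\lambda>0.}
\end{equation}
All the regions in this sum are bounded.
\end{proposition}
\begin{proof}
A term containing $X_\kappa$ uses $1/u_j$ from all factors but one. By Lemma~\ref{lem:functional}(a), the required coefficient is
\begin{equation}\label{eq:simple-slices}
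 \sum_{i=1}^r\cL_k\Bigl(\frac{e^{-u_i}}{\prod_{j\ne i}u_j}\Bigr)
 =\sum_{i=1}^r\cL_k\cI(C_0\cap V_{\beta_i}).
\end{equation}

Fix $\gamma\in\Psi$, and let $Y$ run over the hyperplanes of $\ker\gamma$ cut out by other coroots. The coroots vanishing on $Y$ form a root system of rank two. Those different from $\pm\gamma$ cut $V_\gamma$ in parallel hyperplanes. Let $B_Y$ be the slab between the two outermost ones; it may have width zero. The two unbounded pieces of the complement belong to the rank-two chambers that have $\gamma$ as a wall. Hence a regular point $\lambda\in V_\gamma$ lies in $B_Y$ exactly when $\gamma$ is a sum of two coroots that vanish on $Y$ and are positive at $\lambda$.

A positive coroot is simple exactly when it is not a sum of two positive coroots. Therefore, away from finitely many hyperplanes,
\[
 \sum_{C:\ \gamma\text{ is simple for }C}\mathbf 1_{C\cap V_\gamma}
 =\prod_Y(1-\mathbf 1_{B_Y})
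 =\sum_S(-1)^{|S|}\mathbf 1_{\bigcap_{Y\in S}B_Y}.
\]
If $\bigcap S\ne0$, the intersection of slabs is empty or contains a line, and $\cI$ annihilates it. If $\bigcap S=0$, the intersection is bounded. On $wC_0\cap V_\gamma$, the sum of these bounded terms has the constant value $\mu_{w^{-1}\gamma}$. This region is thus bounded whenever that value is nonzero.

Apply $\cL_k\cI$ and sum over $\gamma\in\Psi$. Since $k$ is even, $\cL_k$ and $P^k$ are $W$-invariant. The left side becomes $|W|$ times \eqref{eq:simple-slices}. The right side becomes
\[
 |W|\sum_{\gamma\in\Psi^+,\ \mu_\gamma\ne0}\mu_\gamma\int_{C_0\cap V_\gamma}P^k.
\]
Every nonzero $\mu_\gamma$ is negative because $r$ is even.

It remains to find one nonzero term. Take $\gamma=\beta_1+\cdots+\beta_r$. Removing an edge from the Dynkin tree writes $\gamma$ as a sum of two positive coroots, one for each component. These partial sums span $V^*$. Hence $\bigcap\cH_\gamma=0$.
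\end{proof}

\begin{remark}[Type $A$]
In type $A_r$, only the highest coroot contributes to \eqref{eq:period}, with $|\mu_\gamma|=1$. Its slice is the simplex $0<x_1<\cdots<x_{r-1}<1$, on which $P=\prod_ix_i(1-x_i)\prod_{i<j}(x_j-x_i)$. Selberg's formula \cite{FW} gives
\[
 \cP_{A_r,2n}=\frac1{(r-1)!}\prod_{j=0}^{r-2}
 \frac{\bigl(((j+2)n)!\bigr)^2\,((j+1)n)!}{((r+j+2)n+1)!\;n!}.
\]
For $r=2$ this is the coefficient $((2n)!)^2/(4n+1)!$ in Romik's identity.
\end{remark}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:all}]
If $\kappa$ is odd, there is no monomial of weight $\kappa$. Let $\kappa$ be even, and use the coordinates $x_i=\beta_i$ on $V$. By Lemma~\ref{lem:functional}(b), the part of $\cR_{\Phi,k}$ of degree $r$ is
\[
 \sum_{m_1,\ldots,m_r\text{ odd}}\bigl([x_1^{m_1}\cdots x_r^{m_r}]P^k\bigr)X_{m_1+1}\cdots X_{m_r+1}.
\]
The coefficients of $P^k$ are nonnegative, so it suffices to find one monomial with all exponents odd. Choose a variable from each linear factor of $P^k$. For each edge $\{i,j\}$ of the Dynkin diagram, $x_i+x_j$ is a factor. Changing the choice in that factor changes the parities of $m_i$ and $m_j$. The diagram is connected, so every parity pattern with $\sum_im_i\equiv kN\pmod2$ occurs. The pattern with all entries odd qualifies because $kN\equiv r\pmod2$.

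Proposition~\ref{prop:leading} gives the coefficient of $X_\kappa$. For even $k$, every other monomial has at least two factors, each of weight at least $k+2$.
\end{proof}

\section{Rank two: explicit recurrences}\label{sec:rank-two}
From now on $r=2$.

\begin{lemma}[Period of a half-line]\label{lem:ray}
Let $x,y$ be coordinates on $V$ that are multiples of two coroots, and write $\langle u,\lambda\rangle=xu_x+yu_y$. Then
\[
 \cL_k\Bigl(\frac{e^{-u_y}}{u_x}\Bigr)=\frac1{N-1}\sum_c\int_0^cP(x,1)^k\dd x,
\]
where $c$ runs over the $N-1$ roots of $P(x,1)$.
\end{lemma}
\begin{proof}
In an ordering $\sigma$, let $\gamma$ be the first coroot that is not proportional to $y$, and let $\gamma(c,1)=0$. The expansion of $1/u_x$ contains only negative powers of $t_\gamma$. The form $cu_x+u_y$ does not involve $t_\gamma$. Hence $e^{-cu_x-u_y}/u_x$ has no term $t^{\mathbf k}$. Subtracting it from $e^{-u_y}/u_x$ leaves the entire function $\int_0^ce^{-xu_x-u_y}\dd x$, whose coefficient is given by Lemma~\ref{lem:functional}(b). Each $\gamma$ arises from $N!/(N-1)$ orderings.
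\end{proof}

For the systems in \eqref{eq:data}, number the simple coroots so that $P=xy^{N-1}f(x/y)$ with $y=\beta_1$ and $x=\beta_2$. Let $Q_i$ be the restriction of $P$ to $\beta_i=1$, as a polynomial in the other simple coroot. Then
\[
 Q_1(x)=xf(x),\qquad Q_2(x)=x^{N-1}f(1/x),\qquad Q_1(x)=b^{-N/2}Q_2(bx).
\]

\begin{proof}[Proof of Theorem~\ref{thm:rank-two}]
Put $I_i=\sum_{Q_i(c)=0}\int_0^cQ_i^k$. Lemmas~\ref{lem:functional} and~\ref{lem:ray} give
\begin{equation}\label{eq:R-rank-two}
 \cR_{\Phi,k}=\sum_j\bigl([x^j]f^k\bigr)X_{k+j+1}X_{(N-1)k-j+1}+\frac{I_1+I_2}{N-1}X_\kappa.
\end{equation}
Rescaling shows that $I_1=b^{-\kappa/2}I_2$. Moreover $f(x)=f(0)\prod_{Q_2(c)=0}(1-cx)$. Integrating term by term, we obtain
\[
 I_2=\sum_j\bigl([x^j]f^k\bigr)\sum_{Q_2(c)=0}\frac{c^{(N-1)k+1-j}}{(N-1)k+1-j}
 =-[x^{(N-1)k+1}]f^k\log f.
\]
The constant $\log f(0)$ plays no part, because $\deg f^k=(N-2)k$. Now apply \eqref{eq:lift}.
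\end{proof}

At $X_j=\zeta(1-j)$, equation \eqref{eq:R-rank-two} is Au's value formula \cite[\S1.3]{AuRank}.

\section{Rank two: expansion along the walls}\label{sec:walls}
Let $(\Phi,p)$ be as in Theorem~\ref{thm:Kummer}, and let $k$ be odd. The positive coroots are $y,x,x+y,2x+y$, together with $3x+y,3x+2y$ in type $G_2$. All their pairwise determinants are prime to $p$, and $N=p+1$. Their kernels modulo $p$ are therefore the $p+1$ lines of $\Lambda/p\Lambda$, each taken once. This is the property that singles out the prime $p$.

It follows that $Q_i$ has $p$ roots in $\Z_p$, one in each residue class. Hence
\begin{equation}\label{eq:Frobenius}
 Q_i(x)\equiv\alpha_i(x^p-x)\pmod p
\end{equation}
for a unit $\alpha_i$. For each of the $2p$ pairs $(i,c)$ with $Q_i(c)=0$, write
\[
 c=-D'/D\ \text{ in lowest terms},\qquad Q_i(c+t)=tR_{i,c}(t).
\]
Here $D\in\{1,2,3\}$, and $D=3$ occurs only for $p=5$. Put $\eta_1=1$ and
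\begin{equation}\label{eq:eta}
 \eta_D(m,n)=D^{-m-1}+\frac{(D^{n+1}-1)(1-D^{-m-1})}{D-1},\qquad D=2,3.
\end{equation}
Let $\chi$ be the nontrivial character modulo $3$. For a normal Taylor degree $a\geq0$, set $m=k+a$ and $n=pk-a$. Define the wall sums
\[
 A_a(k)=\sum_{(i,c)}\eta_D(m,n)\,[t^a]R_{i,c}^k,\qquad
 A_a'(k)=\frac{3^{-m}}2\sum_{(i,c):\,D=3}\chi(pD')\,[t^a]R_{i,c}^k.
\]

\begin{proposition}[Expansion by normal degree]\label{prop:decomposition}
Modulo $p^{(p-2)k-1}\Z_p$, the number $(1+p^{kN+1})\,p^{-k}\xi_\Phi(-k)$ equals
\begin{equation}\label{eq:decomposition}
 \sum_{\substack{0\leq a\leq(p-1)k\\a\text{ even}}}p^aA_a(k)\zeta(-m)\zeta(-n)
 +\sum_{\substack{0\leq a\leq(p-1)k\\a\text{ odd}}}p^aA_a'(k)L(-m,\chi)L(-n,\chi).
\end{equation}
\end{proposition}
\begin{proof}
We first change the lattice and the cone. Then we evaluate the regular part and the two polar parts of each new generating function.

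For $\gamma\in\Psi^+$, let $\Lambda_\gamma=\{\lambda\in\Lambda:p\mid\gamma(\lambda)\}$. One has
\[
 \sum_{\gamma\in\Psi^+}\mathbf 1_{\Lambda_\gamma}=\mathbf 1_\Lambda+p\,\mathbf 1_{p\Lambda},
 \qquad
 \sum_{i=1}^2\mathbf 1_{\{\beta_i>0,\,\gamma>0\}}=\mathbf 1_{C_0}+\mathbf 1_{\{\gamma>0\}}.
\]
The valuation $\cS_L$ annihilates half-planes. Replacing $\Lambda$ by $p\Lambda$ multiplies $\cL_k\cS_\Lambda$ by $p^{kN}$. Proposition~\ref{prop:value} therefore gives
\begin{equation}\label{eq:Hecke}
 (1+p^{kN+1})\xi_\Phi(-k)
 =\sum_{i=1}^2\sum_{\gamma\ne\beta_i}\cL_k\cS_{\Lambda_\gamma}\bigl(\{\beta_i>0,\ \gamma>0\}\bigr).
\end{equation}

Fix $i$. Let $y=\beta_i$, and let $x$ be the other simple coroot. The coroots $\gamma\ne\beta_i$ are the forms $Dx+D'y$ attached to the roots $c$ of $Q_i$. Put $z=\gamma/p$. Then $\Lambda_\gamma$ is the set of $(z,y)\in\Z^2$ with $pz\equiv D'y\pmod D$, and
\begin{equation}\label{eq:normal}
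 P^k=\sum_{a=0}^{(p-1)k}\bigl([t^a]R_{i,c}^k\bigr)(p/D)^mz^my^n.
\end{equation}
Let $\zeta_j$ be the partial zeta function of the class $j$ modulo $D$. Its generating function is
\[
 \sum_{z>0,\ z\equiv j\ (D)}e^{-zv}=\frac1{Dv}+\sum_{l\geq0}\zeta_j(-l)\frac{(-v)^l}{l!}.
\]
The congruence $pz\equiv D'y$ matches the classes of $z$ and $y$ bijectively. Each summand in \eqref{eq:Hecke} is therefore a regular part plus
\begin{equation}\label{eq:polar}
 \frac{\zeta(1-\kappa)}D\left\{\cL_k\Bigl(\frac{e^{-u_y}}{u_z}\Bigr)+\cL_k\Bigl(\frac{e^{-u_z}}{u_y}\Bigr)\right\}.
\end{equation}

The regular part is obtained from \eqref{eq:normal} by replacing $z^my^n$ with the sum of $\zeta_j(-m)\zeta_{j'}(-n)$ over matched classes. For $D=1$ this sum is $\zeta(-m)\zeta(-n)$. For $D=2,3$, separate the zero class and use the characters of $(\Z/D\Z)^\times$. The sum becomes
\[
 \Bigl(D^{m+n}+\frac{(1-D^m)(1-D^n)}{D-1}\Bigr)\zeta(-m)\zeta(-n)
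 +\mathbf 1_{D=3}\,\frac{\chi(pD')}2L(-m,\chi)L(-n,\chi).
\]
The factor in large parentheses is $D^m\eta_D(m,n)$. Also $\zeta(-m)=0$ for odd $a$, and $L(-m,\chi)=0$ for even $a$. Hence the regular parts add up to $p^k$ times \eqref{eq:decomposition}.

For the first term of \eqref{eq:polar}, apply Lemma~\ref{lem:ray} and substitute $x=c+pz/D$. The result is
\[
 \frac{\zeta(1-\kappa)}{p^2}\sum_{Q_i(c')=0}\int_c^{c'}Q_i(x)^k\dd x.
\]
The integral is antisymmetric in $c$ and $c'$. These terms cancel exactly in the sum over $c$.

For the second term, let $\widetilde Q(y)$ be the restriction of $P$ to $\gamma=1$. It has degree $p$, and its coefficients and roots lie in $\Z_p$. The restriction of $P$ to $z=1$ is $p^N\widetilde Q(y/p)$. By Lemma~\ref{lem:ray}, the second term of \eqref{eq:polar} equals
\[
 p^{kN}\,\frac{\zeta(1-\kappa)}D\sum_{\widetilde Q(c')=0}\int_0^{c'}\widetilde Q(y)^k\dd y.
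\]
Both $pk+1$ and $\kappa$ are smaller than $p^{k+1}$. The integrals thus have valuation at least $-k$. The von Staudt--Clausen theorem gives $v_p(\zeta(1-\kappa))\geq-k-1$. After division by $p^k$, the valuation is at least $(p-2)k-1$.
\end{proof}

\section{Rank two: $p$-adic evaluation}\label{sec:padic}
\subsection{The analytic input}
Fix an integer $k_0$ representing the given odd class, and regard $k$ as a variable. Let $\cO$ be the ring of power series in $k$ over $\Z_p$ whose coefficients tend to zero. Put
\[
 \cO'=\Z_p+p\Z_pk+p^2\cO.
\]
This is a closed subring, and its elements with unit constant term are invertible in it. If $h\in p^j\cO$ vanishes at $k_1\in\Z_p$, then $h/(k-k_1)\in p^j\cO$.

Let $m$ be an affine function of $k$ with integer coefficients, and let $m_0=m(k_0)$. For $x\in\Z_p^\times$ define $x^m=x^{m_0}\exp((m-m_0)\log x)$, using the $p$-adic logarithm. This belongs to $\cO'$, and it is the usual power at integers $k\equiv k_0\pmod{p-1}$.

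We use the Kubota--Leopoldt functions in their measure form \cite[Chapter~4]{Lang}. There are $\Z_p$-valued measures on $\Z_p^\times$ whose moments of order $m\geq1$ are
\[
 g(m)=(2^{m+1}-1)(1-p^m)\zeta(-m)
 \quad\text{and, for }p=5,\quad
 L^*(m)=(1-\chi(p)p^m)L(-m,\chi).
\]
They are the restrictions to $\Z_p^\times$ of the measures attached to $-T/(1+T)$ and $T/(1+T+T^2)$ in $\Z_p[[T-1]]$. Integrating $x^m$ extends $g(m)$ and $L^*(m)$ to elements of $\cO'$. Put
\[
 \zeta^*(m)=\frac{g(m)}{2^{m+1}-1}.
\]

Call $m$ \emph{polar} if $m_0\equiv-1\pmod{p-1}$. The number $2$ is a primitive root modulo $p^2$. If $m$ is not polar, the denominator is a unit and $\zeta^*(m)\in\cO'$. If $m$ is polar, then
\[
 \frac{2^{m+1}-1}{p(m+1)}=\sum_{j\geq1}\frac{(\log2)^j(m+1)^{j-1}}{p\,j!}\in\Z_p^\times+p\cO.
\]
For $p=5$ this series lies in $\cO'$. In the polar case we may therefore write
\begin{equation}\label{eq:pole}
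 \zeta^*(m)=\frac{\cB(m+1)}{p(m+1)},
\end{equation}
where $\cB$ is a fixed element of $\cO$, and of $\cO'$ when $p=5$. At positive multiples $j$ of $p-1$ it takes the value $-p(1-p^{j-1})B_j$, with $B_j$ the Bernoulli number.

\subsection{Zeros of the wall sums at the poles}
Extend $A_a$ and $A_a'$ to power series in $k$ by writing $R^k=R(0)^k(R/R(0))^k$ and using the binomial series. With $m=k+a$ and $n=pk-a$, put
\[
 T_a=\begin{cases}
 p^aA_a\,\zeta^*(m)\zeta^*(n),&a\text{ even},\\
 p^aA_a'\,L^*(m)L^*(n),&a\text{ odd}.
 \end{cases}
\]
For $p=3$ and odd $a$, we set $T_a=0$. Since $p-1$ divides $(p+1)k_0+2$, the functions $m$ and $n$ are both polar or both nonpolar. We call $a$ polar in the first case; then $a$ is even. In particular, $a=0$ is polar exactly when $\varepsilon=1$.

Put $\nu_a=v_p(\lfloor a/(p-1)\rfloor!)$, so that $\nu_a\leq a/4$. Let $\delta_a=1$ if $a\equiv1\pmod p$, and let $\delta_a=0$ otherwise.

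\begin{lemma}[Cancellation of the $p$-adic poles]\label{lem:zero-pole}
If $a$ is not polar, then $T_a\in p^{a-\nu_a}\cO$. If $a$ is polar, then $T_a\in p^{a-\nu_a-1-\delta_a}\cO$.
\end{lemma}
\begin{proof}
By \eqref{eq:Frobenius}, each $R=R_{i,c}$ is congruent to $\alpha_i(t^{p-1}-1)$ modulo $p$. Hence $R/R(0)=(1-t^{p-1})(1+ptS)$ with $S\in\Z_p[[t]]$. Since $p^j/j!\in p\Z_p$ for $j\geq1$,
\[
 R^k\in(-\alpha_i)^{k_0}(1-t^{p-1})^k\bigl(1+p\cO[[t]]\bigr).
\]
It follows that $[t^a]R_{i,c}^k\in p^{-\nu_a}\cO$, and that its class modulo $p^{1-\nu_a}\cO$ does not depend on $c$. The first assertion follows, because $\eta_D(m,n)\in\cO'$.

Let $a$ be polar. Then $\eta_D(m,n)\in1+p\cO$ by \eqref{eq:eta}. For each $i$ there are $p$ roots $c$, so $A_a\in p^{1-\nu_a}\cO$. Equation~\eqref{eq:pole} gives
\begin{equation}\label{eq:Ta}
 T_a=p^{a-2}\,\frac{A_a(k)}{(k+a+1)(pk-a+1)}\,\cB(m+1)\cB(n+1).
\end{equation}

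The integer $k=-1-a$ lies in the class of $k_0$. At this point $m=-1$, so every $\eta_D$ equals one. The residue theorem gives
\[
 A_a(-1-a)=\sum_{i=1}^2\ \sum_{Q_i(c)=0}\Res_{x=c}Q_i(x)^{-1-a}=0.
\]
This removes the first denominator.

If $\delta_a=0$, the second denominator is a unit of $\cO$. If $\delta_a=1$, it equals $p(k-k_1)$ with $k_1=(a-1)/p$ a nonnegative integer. Each $(R/R(0))^{k_1}$ is a polynomial of degree $(p-1)k_1<a$, so $A_a(k_1)=0$. The two zeros are distinct. Dividing by both linear factors proves the second assertion.
\end{proof}

\begin{remark}[The shifted candidates]
With $s=-k$, the second denominator in \eqref{eq:Ta} vanishes at $s=(1-a)/(N-1)$. For $a>0$ these are the shifted candidate values of \cite{Shifted} in rank two. Because $N-1=p$, all the nonintegral ones lie outside $\Z_p$.
\end{remark}

The lemma shows that $T_a\to0$ and $T_0\in p^{-\varepsilon}\cO$. It also gives
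\begin{equation}\label{eq:higher}
 T_a\in p\cO,\qquad a\geq1.
\end{equation}
For nonpolar $a$ this is immediate. For $a=2$ one has $\nu_2=\delta_2=0$, and for $a\geq4$ the exponent is at least $3a/4-2\geq1$. Define
\[
 H=\sum_{a\geq0}T_a\in p^{-\varepsilon}\cO.
\]

\subsection{The term of normal degree zero}
\begin{proposition}[The leading wall sum]\label{prop:T0}
One has $T_0\in p^{-\varepsilon}(1+p\Z_p)+p\cO$.
\end{proposition}
\begin{proof}
Put $v=R_{i,c}(0)=Q_i'(c)$, so that $A_0=\sum_{(i,c)}v^k\eta_D(k,pk)$. There are three cases.

\emph{Type $B_2$.} The pairs $(v,D)$ are $(1,1),(1,1),(-\frac12,2)$ for $Q_1$, and $(2,1),(2,1),(-1,1)$ for $Q_2$. With $Z=2^k$ we find
\[
 A_0=1+2Z-\frac{1+(Z^3-1)(2-Z^{-1})}Z
 =(2Z-1)\Bigl(2-\frac{(Z+1)^2(Z-1)}{Z^2}\Bigr).
\]
Since $Z+1\in3\cO$, the last factor is $2$ modulo $9\cO$. Also $(2Z-1)\zeta^*(k)=g(k)$.

We have $g\in\cO'$, $g(1)=\frac12$, and $g(3)=-\frac{13}4$. These values force $g(k)\equiv6k-1$, and hence $g(3k)\equiv-1$, modulo $9\cO$. Next, $2^{3k+1}=-2\exp(3k\log(-2))$ and $\log(-2)\equiv-3\pmod9$. Thus $(2^{3k+1}-1)/3\equiv6k-1$ modulo $9\cO$, and this is a unit. Therefore
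\[
 3T_0\equiv\frac{2\,g(k)\,g(3k)}{(2^{3k+1}-1)/3}\equiv-2\pmod{9\cO}.
\]

\emph{Type $G_2$, $k_0\equiv1\pmod4$.} Put $\ell=\frac15\log(v/D)$. From $2^4=1+15$ and $3^4=1+80$ we get $\log2\equiv10$ and $\log3\equiv20$ modulo $25$. The data for this case and the next are
\[
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{Q_1}&\multicolumn{3}{c}{Q_2}\\\hline
 c&0,\,-1&-\frac13,\,-\frac23&-\frac12&0,\,-3&-1,\,-2&-\frac32\\[2pt]
 v&2&-\frac29&\frac18&18&-2&\frac98\\[2pt]
 v\bmod5&2&2&2&3&3&3\\
 \ell\bmod5&2&0&2&0&2&0
\end{array}
\]
Here $a=0$ is not polar, so $T_0\in\cO'$. It suffices to compute $T_0(1)$ modulo $5$. We have $\eta_2(1,5)\equiv0$ and $\eta_3(1,5)\equiv2$. Hence $A_0(1)\equiv2(2+4)+3\cdot4\equiv-1$. Since $\zeta^*(5)\equiv\zeta^*(1)=\frac13\equiv2$, we obtain $T_0(1)\equiv1$.

\emph{Type $G_2$, $k_0\equiv3\pmod4$.} Now $D^{5k+1}-1\in5\Z_5+25\cO$ and $1-D^{-k-1}\in(k+1)(5\Z_5+25\cO)$. By \eqref{eq:eta},
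\[
 v^k\eta_D(k,5k)\in v^{-1}\exp\bigl(5\ell(k+1)\bigr)+(k+1)(25\Z_5+125\cO).
\]
Summing over the ten roots in the table gives
\[
 \sum v^{-1}=0,\qquad \sum v^{-1}\ell\equiv1\pmod5,\qquad \sum v^{-1}\ell^2\equiv2\pmod5.
\]
Expanding the exponential to second order, we find $c_0\in1+5\Z_5$ with
\[
 \frac{A_0}{5(k+1)}\equiv c_0+5k\equiv c_0(1+5k)\pmod{25\cO}.
\]
Finally, $\cB\in\cO'$ and $B_4=B_8=-\frac1{30}$, so $\cB\equiv\frac16$ modulo $25\cO$. Equation~\eqref{eq:Ta} gives
\[
 5T_0=\frac{A_0}{5(k+1)}\,\frac{\cB(k+1)\cB(5k+1)}{1+5k}\equiv\frac{c_0}{36}\pmod{25\cO}.
\]
The constant on the right lies in $1+5\Z_5$.
\end{proof}

\subsection{Completion of the congruence proof}
\begin{proof}[Proof of Theorem~\ref{thm:Kummer}]
Let $k$ be a positive integer in the class of $k_0$. For $a\leq(p-1)k$, both $m$ and $n$ are at least $k$. The number $T_a(k)$ is then the $a$th term of \eqref{eq:decomposition}, multiplied by two Euler factors in $1+p^k\Z_p$. Since $T_a(k)\in p^{-\varepsilon}\Z_p$, the two numbers agree modulo $p^{k-\varepsilon}\Z_p$.

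For $a>(p-1)k$, one has $A_a(k)=A_a'(k)=0$. Thus $T_a(k)=0$ unless this zero meets a pole, which happens only for $a=pk+1$. In that degree Lemma~\ref{lem:zero-pole} gives
\[
 v_p(T_a(k))\geq\tfrac34(pk+1)-2\geq k.
\]
Hence \eqref{eq:decomposition} agrees with $H(k)$ modulo $p^{k-\varepsilon}\Z_p$.

For $p=3$ we always have $\varepsilon=1$, so $(p-2)k-1\geq k-\varepsilon$ in all cases. Proposition~\ref{prop:decomposition} now gives \eqref{eq:interpolation} after division by the unit $1+p^{kN+1}$.

By \eqref{eq:higher} and Proposition~\ref{prop:T0},
\[
 H\in p^{-\varepsilon}(1+p\Z_p)+p\cO.
\]
With \eqref{eq:interpolation}, this shows that $p^{\varepsilon-k}\xi_\Phi(-k)\in1+p\Z_p$. It also gives $H(k)-H(k')\in p(k-k')\Z_p\subseteq p^M\Z_p$. When $k,k'\geq M+\varepsilon$, both errors in \eqref{eq:interpolation} lie in $p^M\Z_p$. This proves \eqref{eq:Kummer}.
\end{proof}

\section{Conclusion}
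Theorem~\ref{thm:all} lifts every vanishing value found in \cite{AuVanishing} to an identity between Eisenstein series. The identity is nontrivial whenever its weight is even, and it is a recurrence when $k$ and $r$ are even. Theorem~\ref{thm:rank-two} is Au's conjecture in rank two. Theorem~\ref{thm:Kummer} proves his $3$-adic conjecture with the predicted modulus and range, and it gives the corresponding statement for $G_2$ at $5$.

For odd $k$ and $-1\in W$, the series $\cR_{\Phi,k}(G_2,G_4,\ldots)$ has constant term $\xi_\Phi(-k)$. It is a modular form of weight $kN+r$ when $k\geq3$. We do not decide whether it is nonzero in ranks above two. We also make no assertion about congruences at other primes or in higher rank.

\appendix
\section{Verification scope}
No proof above depends on a computer calculation. The following values serve only as checks on the normalizations. Formula~\eqref{eq:R-rank-two} gives
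\[
 \xi_{B_2}(-1)=-\frac{11}{4480},\qquad
 \xi_{B_2}(-3)=-\frac{3^2\cdot509}{1576960},\qquad
 \xi_{G_2}(-1)=\frac{5\cdot6641}{2612736}.
\]
Their valuations and leading digits agree with Theorem~\ref{thm:Kummer}. For $B_2$ and $k=1$, the two quantities in Proposition~\ref{prop:decomposition} are $-671/3360$ and $-19/240$; they differ by $27/224$. The coefficient of $q$ in \eqref{eq:example} reduces to $171/20020=1683/910-81/44$.

\end{document}
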